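\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Fick's law]
{A short proof of Fick's law in a random lattice Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lefevere's theorem that the current in the rings
model, a random lattice Lorentz gas placed between two particle reservoirs,
obeys Fick's law and relaxes exponentially fast on the diffusive time scale.
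The proof works for $d\geq5$, whereas the original one requires $d\geq7$, and
it gives exponential bounds on the probability of a deviation. It rests on the
observation that trajectories are disjoint, so that changing one scatterer
affects only a bounded number of them. Correlations between two trajectories
never have to be estimated.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of non-equilibrium statistical mechanics is to explain how
diffusion arises from a deterministic microscopic motion. For a system of
length $N$ placed between two reservoirs, Fick's law predicts a current equal to
a constant times the difference of the reservoir densities, divided by $N$. The
Lorentz gas, in which independent particles move among fixed obstacles, is the
usual testing ground. Diffusion was established by Bunimovich and Sinai
\cite{BS} for periodic obstacles with finite horizon. For random obstacles,
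Basile, Nota, Pezzotti and Pulvirenti \cite{BNPP} obtained Fick's law for the
average current in a low density limit. At a fixed density of obstacles there
are two difficulties. A trajectory remembers the obstacles it has met, which
makes the mean current hard to compute. Moreover, all trajectories share the
same obstacles, which makes the fluctuations hard to bound.

Both difficulties were overcome by Lefevere \cite{L15} for the rings model of
\cite{L13}, a relative of the mirrors model of Ruijgrok and Cohen \cite{RC}, in
dimension $d\geq7$. Later work has concerned neighbouring models. Chiffaudel and
Lefevere \cite{CL} reduced Fick's law in the mirrors model to conditions on one
and two trajectories, which they tested numerically. Elboim, Gloria and
Hern\'andez \cite{EGH} proved that a single trajectory among dilute mirrors is
diffusive on all polynomial time scales when $d\geq4$. Lefevere and Tasaki
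\cite{LT} proved normal scaling of the mean conductance in a hierarchical model.
We know of no other proof of the theorem of \cite{L15}.

In this paper we prove that theorem by a shorter route, for all $d\geq5$. The
idea is as follows. For fixed scatterers, the mean current is a telescoping sum.
It equals $N^{-d}$ times a sum of bounded terms, one for each trajectory that
starts on the boundary. These trajectories are disjoint, so changing one
scatterer modifies at most $4d$ of the terms. There are $O(N^{d+1})$ scatterer
variables, and the bounded differences inequality therefore gives fluctuations
of order at most $N^{(1-d)/2}$. This is negligible compared with $1/N$ as soon
as $d\geq4$. It remains to compute an expectation, which involves one trajectory
only. That trajectory is a lazy random walk outside an event of probability
$O(N^{1-d/2})$, which is negligible compared with $1/N$ when $d\geq5$.

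Several ingredients come from \cite{L15}: the decomposition of orbits into
excursions, the conditional independence of the occupation variables, and the
comparison of an orbit with a lazy random walk until its first loop, followed by
the gambler's ruin formula. Bounding the fluctuations of a conductance by
changing one variable at a time is a familiar method for random electrical
networks, see for instance \cite{ABL,R}. Our contribution is to notice that the
telescoping formula makes this method available here, with a deterministic bound
on the differences and at all times. It replaces the variance computation of
\cite{L15}, together with the intersection estimates for pairs of walks and the
Erd\H os--Taylor lemma on which that computation relies. The same formula
removes the case analysis of excursions. Finally, we work directly with the walk
killed at the boundary, so that one Fourier expansion replaces the sums over
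periodic images, the Green function bounds and the logarithmic cut-offs. Apart
from the gambler's ruin formulas, the only result we quote is the bounded
differences inequality. The case $d\leq4$ is not treated.

Section 2 contains the model and the theorem. The telescoping formula is derived
in section 3. Section 4 collects the estimates on the lazy random walk, and
section 5 uses them to compute the mean current. Concentration is proved in
section 6, and the theorem in section 7.

\section{The dynamics and the main result}

Consider the cylinder $(\bbZ/N\bbZ)^{d-1}\times\bbZ$ with its nearest-neighbour
edges and its graph distance $\dist$. The box $\Lambda$ is the set of its points
$i$ with $1\leq i_d\leq N$, and $b_-$, $b_+$ are the faces $\{i_d=1\}$,
$\{i_d=N\}$. A ring of $N$ sites sits above each point of $\Lambda$. The phase
space and its boundaries are
$$
\cC=(\bbZ/N\bbZ)\times\Lambda,\qquad B_\pm=(\bbZ/N\bbZ)\times b_\pm .
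$$
We write $b=b_-\cup b_+$ and $B=B_-\cup B_+$. Note that $|\cC|=N^{d+1}$ and
$|B_\pm|=N^d$. We assume $N\geq3$. (For $N\leq2$ all sites are boundary sites,
and the only statement below that concerns such $N$, part (1) of the theorem, is
immediate.)

Let $E$ be the set of edges with at least one endpoint in $\Lambda$, so that
$|E|\leq2dN^d$. The scatterers $\xi(k,e)$, $k\in\bbZ/N\bbZ$, $e\in E$, are
independent Bernoulli variables of parameter $\mu\in(0,1)$. For neighbours
$i,j\in\Lambda$ put
$$
c(k,ij)=\xi(k,ij)\prod_{e}(1-\xi(k,e)),
$$
where $e$ runs over the $4d-2$ other edges that contain $i$ or $j$. Two edges
with a common endpoint cannot both have $c(k,\cdot)=1$. We may thus define
$\pi_k(i)=j$ if $c(k,ij)=1$, and $\pi_k(i)=i$ if there is no such $j\in\Lambda$.
The dynamics is
$$
F(k,i)=(k+1,\pi_k(i)).
$$
Jumps out of $\Lambda$, which are suppressed in \cite{L15} by frozen scatterers
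outside the box, are here excluded by definition. We set
$$
\kappa=\kappa(\mu)=\mu(1-\mu)^{4d-2}\leq\frac1{e(4d-2)}\leq\frac1{4d}.
$$
For $i\in\Lambda$, let $E_i$ be the set of edges of $E$ having an endpoint at
distance at most $1$ from $i$.

\begin{lemma}\label{facts}
\begin{enumerate}
\item $F$ is a permutation of $\cC$.
\item $\pi_k(i)$ is a function of $\{\xi(k,e):e\in E_i\}$, and
$\bbP[\pi_k(i)=j]=\kappa$ for every neighbour $j\in\Lambda$ of $i$.
\item An edge belongs to at most $4d$ of the sets $E_i$, and
$E_i\cap E_j=\emptyset$ if $\dist(i,j)>3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\pi_k$ is an involution, which gives (1). Part (2) is read off the
definition of $c$. If $e\in E_i$, then $i$ is one of the two endpoints of $e$ or
one of their at most $4d-2$ other neighbours. Any two such points are within
distance $3$, which gives (3).
\end{proof}

Fix $\rho_-,\rho_+,\rho_I\in(0,1)$, and let $\rho(x)=\rho_\pm$ for $x\in B_\pm$
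and $\rho(x)=\rho_I$ for $x\notin B$. The occupation variables $\sigma(x;0)$,
$x\in\cC$, are Bernoulli variables of parameter $\rho(x)$. At each time
$t\geq1$ we put $\sigma(x;t)=\sigma(F^{-1}(x);t-1)$ for $x\notin B$, while for
$x\in B$ the reservoirs supply a new Bernoulli variable $\sigma(x;t)$ of
parameter $\rho(x)$. The scatterers, the initial variables and the reservoir
variables are all independent. For $1\leq l\leq N-1$ and
$t\in\bbN=\{0,1,\dots\}$, the current from level $l$ to level $l+1$ is
\begin{equation}\label{current}
J(l,t)=\frac1{N^d}\sum_{(k,i)\in\cC:\ i_d=l}
c(k,i(i+e_d))\big(\sigma(k,i;t)-\sigma(k,i+e_d;t)\big),
\end{equation}
where $e_d=(0,\dots,0,1)$. A non-integer time such as $tN^2$ is rounded up.

\begin{theorem}\label{main}
Let $d\geq5$, $\mu,\rho_-,\rho_+,\rho_I\in(0,1)$ and $\bar t=N^{d+1}$.
\begin{enumerate}
\item For all $N$, all $l$ and all $t\geq\bar t$, the current $J(l,t)$ has the
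same law as $\bar J(l):=J(l,\bar t)$.
\item For all $\delta>0$ and all $l$,
\begin{equation}\label{stationary}
\lim_{N\to\infty}\bbP\big[|N\bar J(l)-\kappa(\rho_--\rho_+)|>\delta\big]=0.
\end{equation}
\item There are non-random numbers $L(l,t)$, depending on $N$ and equal to zero
for $t\geq\bar t$, such that for all $\delta>0$, $t>0$ and $l$,
\begin{equation}\label{transient}
\lim_{N\to\infty}\bbP\big[|N(J(l,tN^2)+L(l,tN^2))-\kappa(\rho_--\rho_+)|
>\delta\big]=0
\end{equation}
and
\begin{equation}\label{Lbound}
|L(l,tN^2)|\leq\min\Big\{1,\frac2{N\sqrt t}\Big\}\,e^{-2\kappa t}.
\end{equation}
In particular $\bbP[|L(l,tN^2)|>\varepsilon]\leq\varepsilon^{-1}e^{-\kappa t}$
for all $\varepsilon>0$.
\end{enumerate}
For $N\geq N_0(d,\mu,\delta)$, the probabilities in \eqref{stationary} and
\eqref{transient} are at most $4\exp(-\delta^2N^{d-3}/(256d^3))$, uniformly in
$l$ and $t$.
\end{theorem}

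\noindent{\bf Remark.} The main theorem of \cite{L15} asserts (1)--(3) for
$d\geq7$, with a random $L$, without \eqref{Lbound}, and with a constant factor
and an additional term $O(N^{-5/2})$ in the last inequality of (3). It is
therefore contained in Theorem \ref{main}. Below, $C$ stands for a constant that
depends only on $d$ and $\mu$ and need not be the same at each occurrence.

\section{Current of particles and excursions}

In this section we compute the mean current for a given configuration $\xi$ of
scatterers. For $x\in B$, define the return time and the {\it excursion}
$$
t_B(x)=\min\{n\geq1:F^n(x)\in B\},\qquad \cE(x)=\{F^n(x):0\leq n<t_B(x)\}.
$$
The time $t_B(x)$ is finite because $F$ permutes a finite set. If $y=F^n(x)$
with $0\leq n<t_B(x)$, we recover $x$ and $n$ by applying $F^{-1}$ to $y$ until
we are in $B$. Hence {\it the excursions are pairwise disjoint}, and
$t_B(x)=|\cE(x)|\leq\bar t$.

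Let $\chi_l$ be the indicator of $\{i_d>l\}$, regarded as a function on
$\Lambda$ or on $\cC$. For $t\in\bbN\cup\{\infty\}$ put
\begin{equation}\label{M}
M(l,t)=\frac1{N^d}\sum_{x\in B}(\rho(x)-\rho_I)
\Big(\chi_l\big(F^{(t+1)\wedge t_B(x)}(x)\big)-\chi_l(x)\Big).
\end{equation}
This is a function of $\xi$ alone, and $M(l,t)=M(l,\infty)$ for $t\geq\bar t$.

\begin{prop}\label{quenched}
Given $\xi$, the variables $\{\sigma(y;t):y\in\cC\}$ are independent, their law
is the same for all $t\geq\bar t$, and $\bbE[J(l,t)\,|\,\xi]=M(l,t)$ for all
$t\in\bbN$.
\end{prop}

\begin{proof}
One time step moves the variables injectively and puts new independent ones on
$B$. By induction on $t$, the $\sigma(y;t)$ are thus conditionally independent
Bernoulli variables, with parameters
$$
\rho_t(y)=\begin{cases}
\rho(x)&\text{if $y=F^n(x)$ with $x\in B$ and $0\leq n<(t+1)\wedge t_B(x)$,}\\
\rho_I&\text{otherwise.}
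\end{cases}
$$
These parameters do not depend on $t$ once $t\geq\bar t$. Next, \eqref{current}
can be written as
$$
J(l,t)=\frac1{N^d}\sum_{y\in\cC}\sigma(y;t)\big(\chi_l(F(y))-\chi_l(y)\big).
$$
Since $F$ is a permutation, $\sum_y(\chi_l(F(y))-\chi_l(y))=0$. We may therefore
subtract $\rho_I$ from every $\rho_t(y)$ when taking the expectation, and we get
$$
\bbE[J(l,t)\,|\,\xi]=\frac1{N^d}\sum_{x\in B}(\rho(x)-\rho_I)
\sum_{0\leq n<(t+1)\wedge t_B(x)}\big(\chi_l(F^{n+1}(x))-\chi_l(F^n(x))\big).
$$
The inner sum telescopes, giving \eqref{M}.
\end{proof}

\section{The lazy random walk}

We now study the walk that a particle would perform if the scatterers were
redrawn at every step. Let $(W_n)$ be the Markov chain on $\Lambda$ with
transition probabilities $p(i,j)=\bbP[\pi_k(i)=j]$. It jumps to each neighbour
in $\Lambda$ with probability $\kappa$ and otherwise stays put. Let $\bP_i$ be
its law when $W_0=i$, and let
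$$
\tau=\min\{n\geq1:W_n\in b\}.
$$
The last coordinate of $W$ is itself a Markov chain. For quantities that involve
only this coordinate, we write $\bP_\pm$ and $\bE_\pm$ for a start anywhere in
$b_\pm$.

A walk started in $b$ leaves $b$ at the first step with probability $\kappa$,
and otherwise $\tau=1$. Having left $b$, it exits through the opposite face with
probability $1/(N-1)$, and its mean exit time is $(N-2)/(2\kappa)$. These are
the gambler's ruin formulas for a walk that moves with probability $2\kappa$.
Thus
\begin{equation}\label{ruin}
\bP_-[W_\tau\in b_+]=\bP_+[W_\tau\in b_-]=\frac\kappa{N-1},
\qquad\bE_\pm[\tau]=\frac N2 .
\end{equation}

\begin{prop}\label{walk}
For all $i,j\in\Lambda$, $n\geq2$ and $t\in\bbN$,
\begin{align}
\bP_i[W_n=j,\ \tau>n]&\leq Cn^{-d/2},\label{kernel}\\
\bP_\pm[\tau>t+1]&\leq\frac{4\kappa}{N-1}\sum_{m=1}^{N-2}e^{-4\kappa m^2t/N^2}.
\label{tail}
\end{align}
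\end{prop}

\begin{proof}
Let $Q$ be the restriction of the matrix $p$ to $\Lambda\setminus b$. It has the
orthonormal eigenbasis
$$
\phi_m(i)=\Big(\frac2{N^{d-1}(N-1)}\Big)^{1/2}
\exp\Big(\frac{2\pi\sqrt{-1}}N\sum_{a<d}m_ai_a\Big)
\sin\frac{\pi m_d(i_d-1)}{N-1},
$$
where $m\in\bbZ^d$, $-N/2<m_a\leq N/2$ for $a<d$, and $1\leq m_d\leq N-2$. The
eigenvalues are
$$
\lambda_m=1-4\kappa\Big(\sum_{a<d}\sin^2\frac{\pi m_a}N
+\sin^2\frac{\pi m_d}{2(N-1)}\Big).
$$
Since $4d\kappa\leq1$ and $\sin u\geq2u/\pi$ on $[0,\pi/2]$, we have
$0\leq\lambda_m\leq e^{-4\kappa|m|^2/N^2}$, with $|\cdot|$ the Euclidean norm.
Also $|z|\leq d|m|$ when $z$ is in the unit cube centred at
$m\in\bbZ^d\setminus\{0\}$. Hence, for $n\geq1$,
$$
Q^n(i,j)\leq\frac3{N^d}\sum_{m\in\bbZ^d\setminus\{0\}}e^{-4\kappa n|m|^2/N^2}
\leq\frac3{N^d}\int_{\mathbb R^d}e^{-4\kappa n|z|^2/(dN)^2}dz=Cn^{-d/2}.
$$
The left side of \eqref{kernel} is zero if $j\in b$. Otherwise it is $Q^n(i,j)$
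if $i\notin b$, and $\kappa Q^{n-1}(i',j)$ if $i\in b$, where $i'$ is the
neighbour of $i$ in $\Lambda\setminus b$. This proves \eqref{kernel}.

For \eqref{tail} we may take $i\in b_-$, by symmetry. Only the modes
$(0,\dots,0,m)$ survive the summation over $j$. With $\theta_m=\pi m/(N-1)$, we
obtain
$$
\bP_-[\tau>t+1]=\kappa\sum_jQ^t(i',j)
=\frac{2\kappa}{N-1}\sum_{m=1}^{N-2}\lambda_{(0,\dots,0,m)}^t\,
\sin\theta_m\sum_{r=1}^{N-2}\sin(r\theta_m).
$$
The sum over $r$ is the imaginary part of a geometric sum, so its modulus is at
most $1/\sin(\theta_m/2)$. As $0\leq\sin\theta_m\leq2\sin(\theta_m/2)$,
\eqref{tail} follows.
\end{proof}

\section{Connection between excursions and the lazy random walk}

A particle needs $N$ steps to go round the rings, so it can meet the same
scatterer variable twice only at times that differ by a multiple of $N$.
Accordingly, we say that a path $(w_0,\dots,w_n)$ in $\Lambda$ has a {\it loop}
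if
$$
\dist(w_s,w_{s+qN})\leq3\quad\text{for some $s\geq0$ and $q\geq1$ with
$s+qN<n$.}
$$
For $x\in B$, let $\Gamma(x)$ be the projection on $\Lambda$ of the path
$(x,F(x),\dots,F^{t_B(x)}(x))$.

\begin{prop}\label{comparison}
Let $d\geq3$ and $x=(k,i)\in B$. For every set $A$ of finite paths,
$$
\big|\bbP[\Gamma(x)\in A]-\bP_i[(W_0,\dots,W_\tau)\in A]\big|\leq CN^{1-d/2}.
$$
\end{prop}

\begin{proof}
Both laws are carried by the paths $w=(w_0,\dots,w_n)$, $n\geq1$, that start at
$i$ and lie in $b$ exactly at times $0$ and $n$. For such a path,
$$
\{\Gamma(x)=w\}=\bigcap_{0\leq s<n}\{\pi_{k+s}(w_s)=w_{s+1}\}.
$$
Suppose that $w$ has no loop. Two distinct events of this intersection then
concern either different values of $k+s$ modulo $N$, or points at distance more
than $3$. By Lemma \ref{facts} they depend on disjoint sets of scatterer
variables. Thus $\bbP[\Gamma(x)=w]=\prod_{s<n}p(w_s,w_{s+1})$, which is also the
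probability that $(W_0,\dots,W_\tau)=w$.

The two laws agree on every path without a loop. They therefore give the same
total mass to the paths with a loop, and this mass bounds the difference in the
statement. We estimate it for the walk. A ball of radius $3$ has at most $7^d$
points, so the Markov property at time $s$, \eqref{kernel} and \eqref{ruin} give
\begin{align*}
\sum_{s\geq0}\sum_{q\geq1}\bP_i[\tau>s+qN,\ \dist(W_s,W_{s+qN})\leq3]
&\leq\sum_{s\geq0}\bP_i[\tau>s]\sum_{q\geq1}7^dC(qN)^{-d/2}\\
&\leq CN^{1-d/2}.\qedhere
\end{align*}
\end{proof}

The analogue of \eqref{M} for the walk is, for $t\in\bbN\cup\{\infty\}$,
\begin{equation}\label{jdef}
j(l,t)=\sum_{\pm}(\rho_\pm-\rho_I)\,
\bE_\pm\big[\chi_l(W_{(t+1)\wedge\tau})-\chi_l(W_0)\big].
\end{equation}
We apply Proposition \ref{comparison} to each of the $2N^d$ terms of \eqref{M}
and obtain
\begin{equation}\label{mean}
|\bbE[M(l,t)]-j(l,t)|\leq CN^{1-d/2},\qquad t\in\bbN\cup\{\infty\}.
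\end{equation}
Moreover, \eqref{ruin} gives
\begin{equation}\label{jinf}
j(l,\infty)=(\rho_--\rho_I)\frac\kappa{N-1}-(\rho_+-\rho_I)\frac\kappa{N-1}
=\frac{\kappa(\rho_--\rho_+)}{N-1}.
\end{equation}

\section{Concentration of the current}

We use the bounded differences inequality \cite{McD} in the following form. Let
$f$ be a function of $n$ independent random variables, and suppose that changing
any one of them changes $f$ by at most $a$. Then, for all $u>0$,
\begin{equation}\label{mcd}
\bbP[|f-\bbE[f]|\geq u]\leq2\exp\Big(-\frac{2u^2}{na^2}\Big).
\end{equation}

\begin{prop}\label{concentration}
For all $l$, $t\in\bbN$ and $u>0$,
\begin{align}
\bbP[|J(l,t)-M(l,t)|\geq u]&\leq2\exp(-u^2N^d),\label{conc1}\\
\bbP[|M(l,t)-\bbE[M(l,t)]|\geq u]&\leq2\exp\Big(-\frac{u^2N^{d-1}}{16d^3}\Big).
\label{conc2}
\end{align}
\end{prop}

\begin{proof}
Given $\xi$, the current \eqref{current} is a function of $2N^d$ independent
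occupation variables, each of which changes it by at most $N^{-d}$. Its
conditional mean is $M(l,t)$, so \eqref{mcd} gives \eqref{conc1}.

Now fix $\xi$ and change one variable $\xi(k,e)$. By Lemma \ref{facts}, the map
$F$ is modified at no more than $4d$ sites. Since the excursions of the original
map are disjoint, at most $4d$ of them contain such a site. If $\cE(x)$ contains
none, the path $x,F(x),\dots,F^{t_B(x)}(x)$ is the same for both maps, and so is
the term of \eqref{M} indexed by $x$. Each remaining term changes by at most
$|\rho(x)-\rho_I|\leq1$, because $\chi_l$ takes values in $\{0,1\}$. Hence
$M(l,t)$ changes by at most $a=4dN^{-d}$. There are $n=N|E|\leq2dN^{d+1}$
scatterer variables, and \eqref{mcd} gives \eqref{conc2}.
\end{proof}

\section{Fick's law}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) follows from Proposition \ref{quenched}, since $J(l,t)$ is a fixed
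function of $\xi$ and $\sigma(\cdot;t)$. Define
$$
L(l,t)=j(l,\infty)-j(l,t)\quad\text{for }t<\bar t,
\qquad L(l,t)=0\quad\text{for }t\geq\bar t.
$$
We use \eqref{mean} at time $t$ if $t<\bar t$, and at time $\infty$ if
$t\geq\bar t$, in which case $M(l,t)=M(l,\infty)$. Together with \eqref{jinf},
this gives for all $l$ and $t\in\bbN$
$$
\big|N(\bbE[M(l,t)]+L(l,t))-\kappa(\rho_--\rho_+)\big|
\leq CN^{2-d/2}+\frac\kappa{N-1}.
$$
As $d\geq5$, the right side is at most $\delta/2$ for
$N\geq N_0(d,\mu,\delta)$. Proposition \ref{concentration} with
$u=\delta/(4N)$ then yields
$$
\bbP\big[|N(J(l,t)+L(l,t))-\kappa(\rho_--\rho_+)|>\delta\big]
\leq4\exp\Big(-\frac{\delta^2N^{d-3}}{256d^3}\Big)
$$
for all $l$ and $t\in\bbN$. At time $\bar t$ this is \eqref{stationary}, and at
time $tN^2$ it is \eqref{transient}, in both cases with the announced rate.

It remains to bound $L$. The random variables in \eqref{jdef} at times $t$ and
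$\infty$ coincide unless $\tau>t+1$, so $|L(l,t)|\leq2\bP_\pm[\tau>t+1]$. By
\eqref{tail} and the inequality $2m^2\geq1+m^2$, we have for real $t>0$
$$
|L(l,tN^2)|\leq e^{-2\kappa t}\,\frac{8\kappa}{N-1}
\sum_{m=1}^{N-2}e^{-2\kappa m^2t}.
$$
The last sum is at most $N-2$, and also at most
$\int_0^\infty e^{-2\kappa z^2t}dz=\sqrt{\pi/(8\kappa t)}$. Since
$\kappa\leq1/20$ and $N\geq3$, these two bounds give \eqref{Lbound}.
\end{proof}

\noindent{\bf Remark.} The correction used in \cite{L15} is, up to its sign, the
random variable $L^\xi(l,t)=M(l,\infty)-M(l,t)$. The conclusions of \cite{L15}
also hold for this choice. It vanishes for $t\geq\bar t$. The identity
$J(l,t)+L^\xi(l,t)=(J(l,t)-M(l,t))+M(l,\bar t)$ gives \eqref{transient} exactly
as above. Finally, by \eqref{M}, Proposition \ref{comparison} and \eqref{tail},
$$
\bbE|L^\xi(l,tN^2)|\leq\frac1{N^d}\sum_{x\in B}\bbP[t_B(x)>\lceil tN^2\rceil+1]
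\leq e^{-\kappa t}+CN^{1-d/2}.
$$
Markov's inequality then bounds $\bbP[|L^\xi(l,tN^2)|>\varepsilon]$ by
$\varepsilon^{-1}e^{-\kappa t}+O(N^{1-d/2})$ for each $\varepsilon>0$, and the
error term is $O(N^{-5/2})$ when $d\geq7$.

\begin{thebibliography}{99}

\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi,
\emph{Effective resistance of random trees}, arXiv:0801.1909.

\bibitem{BNPP} G. Basile, A. Nota, F. Pezzotti and M. Pulvirenti,
\emph{Derivation of the Fick's law for the Lorentz model in a low density
regime}, Comm. Math. Phys. \textbf{336} (2015); arXiv:1404.4186.

\bibitem{BS} L. A. Bunimovich and Ya. G. Sinai,
\emph{Statistical properties of Lorentz gas with periodic configuration of
scatterers}, Comm. Math. Phys. \textbf{78} (1981), 479--497.

\bibitem{CL} Y. Chiffaudel and R. Lefevere,
\emph{The mirrors model: macroscopic diffusion without noise or chaos},
J. Phys. A \textbf{49} (2016); arXiv:1506.04727.

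\bibitem{EGH} D. Elboim, A. Gloria and F. Hern\'andez,
\emph{Diffusivity of the Lorentz mirror walk in high dimensions},
arXiv:2505.01341.

\bibitem{L13} R. Lefevere,
\emph{Macroscopic diffusion from a Hamilton-like dynamics},
J. Stat. Phys. \textbf{151} (2013), 861--869.

\bibitem{L15} R. Lefevere,
\emph{Fick's law in a random lattice Lorentz gas},
Arch. Ration. Mech. Anal. \textbf{216} (2015); arXiv:1404.5694.

\bibitem{LT} R. Lefevere and H. Tasaki,
\emph{Hierarchical Lorentz mirror model: normal transport and a universal $2/3$
mean--variance law}, arXiv:2602.07988.

\bibitem{McD} C. McDiarmid,
\emph{On the method of bounded differences}, Surveys in Combinatorics 1989,
London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge University Press,
1989, 148--188.

\bibitem{R} R. Rossignol,
\emph{Noise-stability and central limit theorems for effective resistance of
random electric networks}, arXiv:1206.3856.

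\bibitem{RC} Th. W. Ruijgrok and E. G. D. Cohen,
\emph{Deterministic lattice gas models},
Phys. Lett. A \textbf{133} (1988), 415--418.

\end{thebibliography}

\end{document}
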